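\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\diam}{diam}

\title{Freiman's $3k-3+b$ conjecture holds for $b\le k/24-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a set of $k$ integers with $|A+A|=3k-3+b$. Freiman conjectured that, for large $k$ and $0\le b<k/3-2$, the set $A$ lies in an arithmetic progression of length at most $2k-1+2b$ or in a bi-arithmetic progression of length at most $k+b$. Jin proved this by nonstandard analysis for $b\le\varepsilon k$ and $k>K$, with undetermined constants $\varepsilon$ and $K$. We prove it whenever $b\le k/24-2$, with no further condition on $k$. The proof is elementary and does not use Jin's theorem.
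\end{abstract}

\section{Introduction}

Write $2A=A+A$, and let $[x,y]$ denote an interval of integers. The \emph{length} of a progression is its number of terms. A \emph{bi-arithmetic progression} is a union $I\cup J$ of two arithmetic progressions with the same difference such that $2I$, $I+J$ and $2J$ are pairwise disjoint. Its length is $|I|+|J|$.

Let $A\subset\ZZ$ with $|A|=k$ and $|2A|=3k-3+b$. For $b<0$, Freiman's $3k-4$ theorem describes $A$. For large $k$ and $0\le b<k/3-2$, Freiman conjectured the following (see \cite[Conjecture 1.1]{Jin}):
\begin{quote}
$(*)$\quad $A$ is contained in an arithmetic progression of length at most $2k-1+2b$, or in a bi-arithmetic progression of length at most $k+b$.
\end{quote}

\paragraph{Previous results.}
Freiman \cite{F} treated $b=0$ and $b=1$. The best general result is due to Jin \cite{Jin}: there exist $\varepsilon>0$ and $K$ such that $(*)$ holds when $k>K$ and $b\le\varepsilon k$. His proof gives no value for either constant. The explicit results known to us either restrict $A$ or lose the sharp length.
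\begin{itemize}
\item Candela, Serra and Spiegel \cite{CSS} showed that a set of Freiman dimension one with $b\le0.04k$ lies in a progression of length $10^9k$. Lev's theorem on doubling below $9/4$ in cyclic groups \cite{Lev} improves the input to their argument, but it also does not describe dense sets.
\item If $\min A=0$, $\gcd A=1$ and $\max A$ is \emph{prime}, then $(*)$ follows from results towards the $3k-4$ conjecture modulo a prime (see \cite{CSS}). In the density range required, these allow $b$ up to about $10^{-4}k$ (Serra and Z\'emor \cite{SZ}) and about $0.01k$ (Grynkiewicz \cite{G2}).
\item Sharp bounds are known for special classes, such as chains \cite{FS} and sets contained in few progressions \cite{FSS}.
\end{itemize}
The theorems for doubling near $4$ in \cite{EGM,JM} find a progression on which $A$ is dense, and do not give $(*)$.

\paragraph{New results.}

\begin{theorem}\label{main}
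Let $A$ be a set of $k$ integers with $|2A|=3k-3+b$, where
\[
0\le b\le \frac{k}{24}-2 .
\]
Then $A$ is contained in an arithmetic progression of length at most $2k-1+2b$, or in a bi-arithmetic progression of length at most $k+b$.
\end{theorem}

Thus Jin's theorem holds for every $\varepsilon<1/24$, with $K=48/(1-24\varepsilon)$. For example, the case $|2A|=3k-1$ is settled for all $k\ge96$. For large $k$, Theorem~\ref{main} replaces the length $10^9k$ of \cite{CSS} by the optimal one, in a larger range of $b$. It also goes beyond what was known when $\max A$ is prime. We do not prove the whole conjecture: the range $k/24-2<b<k/3-2$ remains open.

Both lengths are optimal for every $b$ in our range. As in \cite{Jin}, this is shown by the sets
\[
[0,k-3]\cup\{k-1+b,\ 2k-2+2b\}\qquad\text{and}\qquad[0,k-3]\cup\{3k,\ 3k+b+1\}.
\]

We also obtain a continuous version. Candela and de Roton \cite{CR} proved a structure theorem for subsets of $\RR$ with doubling at most $3+10^{-4}$.

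\begin{corollary}\label{real}
Let $E\subset\RR$ be compact, of measure $\lambda>0$, and suppose that $E+E$ has measure $(3+\delta)\lambda$ with $0\le\delta<1/24$. Then either $\diam E\le2(1+\delta)\lambda$, or $E$ is covered by two closed intervals of total measure at most $(1+\delta)\lambda$.
\end{corollary}

\paragraph{Method.}
Following Lev and Smeliansky \cite{LS}, we reduce $A$ modulo its diameter $\ell$ to obtain $B\subset\ZZ/\ell\ZZ$. As in \cite{CSS}, it suffices to show that a dilate of $B$ by a unit lies in a half circle. As in \cite{SZ}, we use Hamidoune's atoms \cite{H} to find a small set $Z$ for which $B+Z$ is small.

The main new step is Lemma~\ref{carry}. It uses the sumset in $\ZZ$, rather than its image modulo $\ell$, to show that every near-period of $B$ is close to $0$. This places $Z$ in a short arc without Fourier analysis. It also controls the subgroups of $\ZZ/\ell\ZZ$, which are the obstacle when $\ell$ is composite.

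\section{Results used}

All sets in this section are finite and nonempty. A map $f$ is a \emph{Freiman homomorphism} if $a_1+a_2=a_3+a_4$ implies $f(a_1)+f(a_2)=f(a_3)+f(a_4)$. It is a \emph{Freiman isomorphism} if it is bijective and its inverse has the same property. For sets of integers we freely use $|X+Y|\ge|X|+|Y|-1$.

\begin{known}[Kneser; see {\cite[Theorem 6.1]{G1}}]\label{kneser}
If $X,Y$ are subsets of an abelian group and $K$ is the stabilizer of $X+Y$, then $|X+Y|\ge|X+K|+|Y+K|-|K|$.
\end{known}

\begin{known}[Lev and Smeliansky \cite{LS}]\label{ls}
Let $X,Y\subset\ZZ$ with $\gcd(X-X)=1$ and $\diam Y\le\diam X$. Then
\[
|X+Y|\ge\min\{\diam X+|Y|,\ |X|+2|Y|-2-\eta\},
\]
where $\eta=1$ if the diameters are equal and $\eta=0$ otherwise.
\end{known}

The next statement is the $3k-4$ theorem. It is due to Freiman, Lev--Smeliansky, Stanchescu and Bardaji--Grynkiewicz.

\begin{known}[see {\cite[Theorem 7.1]{G1}}]\label{3k4}
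Let $X,Y\subset\ZZ$ satisfy
\[
|X+Y|\le|X|+|Y|+\min\{|X|,|Y|\}-3-\eta,
\]
where $\eta=1$ if $X$ is a translate of $Y$ and $\eta=0$ otherwise. Then there are arithmetic progressions $P_X\supseteq X$, $P_Y\supseteq Y$ and $J\subseteq X+Y$, all with the same difference, such that
\[
|P_X|\le|X+Y|-|Y|+1,\qquad |P_Y|\le|X+Y|-|X|+1,\qquad |J|\ge|X|+|Y|-1.
\]
\end{known}

\begin{known}[Freiman {\cite[Lemma 1.14 and Theorem 1.17]{F}}]\label{plane}
Let $|F|=k$.
\begin{enumerate}
\item[(i)] If $F\subset\ZZ^3$ does not lie in a plane, then $|2F|\ge4k-6$.
\item[(ii)] If $F\subset\ZZ^2$ does not lie on a line, $k\ge11$ and $|2F|<10k/3-5$, then $F$ is Freiman isomorphic to a subset of $([1,k_1]\times\{0\})\cup([1,k_2]\times\{1\})$, where $k_1+k_2\le|2F|-2k+3$.
\end{enumerate}
\end{known}

\section{Reduction modulo the diameter}

Theorem~\ref{main} will be deduced in Section~\ref{final} from the following statement.

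\begin{proposition}\label{prop}
Let $A$ satisfy the hypotheses of Theorem~\ref{main}, with $\min A=0$, $\gcd A=1$ and $\ell:=\max A\ge2k-1+2b$. Then there is a Freiman homomorphism $A\to\ZZ$ that is not the restriction of an affine function.
\end{proposition}

\emph{Until the end of Section~\ref{rect}, we assume that $A$ is a counterexample to Proposition~\ref{prop}.}

Let $G=\ZZ/\ell\ZZ$, let $B$ be the image of $A$ in $G$, and put $n=|B|=k-1$. Define
\[
O=\{x\in 2A:\ x+\ell\in 2A\}.
\]
Since $0,\ell\in A$, we have $A\subseteq O$. A residue class modulo $\ell$ that meets $2A$ does so in a set of the form $\{x\}$, $\{x,x+\ell\}$ or $\{0,\ell,2\ell\}$. Hence $|2A|=|2B|+|O|$. Define $r$ and $e$ by
\[
|2B|=2n+r,\qquad |O|=k+e.
\]
Since $|2A|=3n+b$, we have
\begin{equation}\label{basic}
e\ge0,\qquad r+e=b-1,\qquad \ell\ge2n+2b+1\ge 2n+2r+3.
\end{equation}

We use the following notation for a proper subgroup $K$ of $G$. Put $N=|K|$ and $q=\ell/N$, so that the cosets of $K$ correspond to the residue classes modulo $q$. Let $U\subseteq\ZZ/q\ZZ$ be the image of $A$, and put $u=|U|$. Let $n_i$ be the number of elements of $B$ in the coset $i$. We have $0\in U$, and $u\ge2$ since $\gcd A=1$. Moreover,
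\begin{equation}\label{three}
q\ge3\quad\Longrightarrow\quad u\ge3.
\end{equation}
Indeed, if $U=\{0,c\}$, then $c$ is a unit, so $0,c,2c$ are distinct modulo $q$. The indicator of the class $c$ is then a Freiman homomorphism on $A$. It takes exactly two values, so it is not affine.

Let $\sigma_j$ be the number of elements of $2A$ congruent to $j$ modulo $q$. Adding in $\ZZ$ gives
\begin{equation}\label{c1}
\sigma_{i+i'}\ge n_i+n_{i'}-1\qquad(i,i'\in U).
\end{equation}
Counting with $O\supseteq A$, one class at a time, gives
\begin{equation}\label{c2}
\sum_{j\in U}\sigma_j\ge k+|2B\cap(B+K)|.
\end{equation}

The first lemma refines a count from \cite{LS}.

\begin{lemma}\label{rpos}
We have $r\ge-1$.
\end{lemma}

\begin{proof}
Suppose that $|2B|\le2n-2$, and let $K$ be the stabilizer of $2B$. It is proper by \eqref{basic}. Put $h_i=N-n_i$ for $i\in U$, and $h=\sum_{i\in U}h_i=uN-n$. Since $|2B|$ is a multiple of $N$ smaller than $2uN$, Kneser's theorem gives $|2B|=(2u-1)N$. Hence $h\le N/2-1$. Also $q>2u-1\ge3$, so $u\ge3$ by \eqref{three}.

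Write each of the $u-1$ classes $j\in2U\setminus U$ as $i+i'$ with $i,i'\in U$. By \eqref{c1}, $\sigma_j\ge2N-1-h$ if $i\ne i'$, and $\sigma_j\ge2N-1-h-h_i$ if $i=i'$. Each $i$ occurs in the second way for at most one $j$. Together with \eqref{c2}, this gives
\[
3n+b\ge k+uN+(u-1)(2N-1-h)-h.
\]
Substituting $k=n+1$ and $n=uN-h$, we obtain
\[
b\ge(u-2)(N-1-h)\ge\frac u3\cdot\frac N2\ge\frac n6,
\]
contrary to hypothesis.
\end{proof}

Put $s=r+3$. Then
\begin{equation}\label{size}
s\ge2,\qquad 0\le e\le b,\qquad s+e=b+2,\qquad k\ge24(s+e).
\end{equation}

\section{Near-periods are close to zero}

\begin{lemma}\label{class}
If $g\ge2$ divides $\ell$, then every residue class modulo $g$ contains fewer than $4k/5$ elements of $A$.
\end{lemma}

\begin{proof}
Suppose that the part $A_0$ of $A$ in some class has size $k_0\ge4k/5$. Then $4k_0-1>|2A|$. Let $g'=\gcd(A_0-A_0)$, which is a multiple of $g$.

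If $A$ met three classes modulo $g'$, then $2A$ would contain three disjoint sets $2A_0$, $a+A_0$ and $a'+A_0$, of total size at least $4k_0-1$. So $A$ meets exactly two classes. The argument for \eqref{three} now shows that $g'=2$. Thus $g=2$ and $\ell$ is even.

If $A_0$ consisted of odd numbers, then $2A_0$, $A_0$ and $\ell+A_0$ would be disjoint, which is again impossible. So $A_0$ is the even part of $A$, and it contains $0$ and $\ell$. The odd part $A_1$ has size $k_1=k-k_0\ge1$ and has smaller diameter. Note that $\ell/2\ge k+b$. After translating and dividing by $2$, Theorem~\ref{ls} gives
\[
|2A_0|\ge\min\{\ell/2+k_0,\ 3k_0-3\},\qquad |A_0+A_1|\ge k_0+2k_1-2.
\]
Adding these, we find that $|2A|\ge\min\{\ell/2+2k-2,\ 2k+2k_0-5\}>3k-3+b$, a contradiction.
\end{proof}

For $t\in G$, let $\|t\|$ be the least absolute value of an integer representing $t$, and put
\[
\rho(t)=n-|B\cap(B+t)|=\rho(-t).
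\]

\begin{lemma}\label{carry}
Let $t\in G$, and let $m\ge3$ be an integer. If
\[
m\bigl(2\rho(t)+e+5\bigr)+2\le k,
\]
then $\|t\|<\ell/m$.
\end{lemma}

\begin{proof}
We may assume that $t$ is represented by an integer $t$ with $1\le t\le\ell/2$. Write $\rho=\rho(t)$, and set
\[
P=\{a\in A:a+t\in A\},\qquad Q=\{a\in A:a+\ell-t\in A\}.
\]
There are $n-\rho$ elements $a\in A\setminus\{\ell\}$ for which $a+t$ reduces to an element of $B$. For each of them, either $a\in P$ or $a+t-\ell\in Q$. Hence
\begin{equation}\label{PQ}
|P|+|Q|\ge n-\rho.
\end{equation}
For $a\in P$ and $a'\in Q$, both $a+a'$ and $(a+t)+(a'+\ell-t)=a+a'+\ell$ lie in $2A$. This gives an inclusion of Katz--Koester type:
\[
P+Q\subseteq O.
\]

We claim that $\min\{|P|,|Q|\}\le\rho+e+4$. Suppose not. Then, by \eqref{PQ},
\[
|P+Q|\le n+1+e\le|P|+|Q|+\min\{|P|,|Q|\}-4.
\]
By Theorem~\ref{3k4}, $O$ contains a progression $J$ with $|J|\ge n-\rho-1$. If $g\ge1$ is its difference, then each of $P$ and $Q$ lies in a single class modulo $g$. Since $A\subseteq O$,
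\begin{equation}\label{AJ}
|A\setminus J|\le|O\setminus J|\le\rho+e+2.
\end{equation}
The four sets $P$, $P+t$, $Q$ and $Q+\ell-t$ are subsets of $A$ with more than $\rho+e+2$ elements, so they all meet $J$. They therefore all lie in the same class modulo $g$. Thus $g$ divides both $t$ and $\ell-t$, and hence $\ell$.

We have
\[
2(\rho+e+2)=(2\rho+e+4)+e<\frac k3+\frac k{24}<\frac{2k}5.
\]
So \eqref{AJ} and Lemma~\ref{class} force $g=1$. Then $J$ is an interval, and
\[
\diam J\le|O|-1\le n+b<\ell/2\le\ell-t.
\]
Consequently, for each $a\in Q$, at least one of $a$ and $a+\ell-t$ is outside $J$. The sets $Q\subseteq[0,t]$ and $Q+\ell-t\subseteq[\ell-t,\ell]$ share at most one point, so $|A\setminus J|\ge|Q|-1$. This contradicts \eqref{AJ} and proves the claim.

Put $D=2\rho+e+5$. By the claim and \eqref{PQ}, one of $P,Q$ has at least $k-D$ elements. So for some $t'\in\{t,\ell-t\}$, the set $A$ is a disjoint union of at most $D$ progressions of difference $t'$. Suppose that $t\ge\ell/m$. Then $t'\ge\ell/m$, so each of these progressions has at most $m$ terms, except possibly one that runs from $0$ to $\ell$ and has $m+1$ terms. Hence $k\le mD+1$, a contradiction.
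\end{proof}

Every nonzero subgroup of $G$ contains an element $t$ with $\|t\|\ge\ell/3$. Since $3(8b+15)+2\le k$, Lemma~\ref{carry} with $m=3$ shows that
\begin{equation}\label{noperiod}
\text{every nonzero subgroup of $G$ contains a $t$ with }\ 2\rho(t)+e>8b+10.
\end{equation}

\begin{lemma}\label{cosets}
Every nonzero proper subgroup $K$ of $G$ satisfies $|B+K|>n+r+|K|$.
\end{lemma}

\begin{proof}
Suppose not, and take a largest nonzero proper subgroup $K$ with $uN\le n+r+N$. Then $2(u-1)N\le2n+2r<\ell$, so $q\ge2u-1\ge3$. By \eqref{three}, $u\ge3$.

We first show that
\begin{equation}\label{cauchy}
|U+V|\ge u+|V|-1\qquad\text{for every nonempty }V\subseteq U.
\end{equation}
If this fails, then $|U+V|\le2u-2<q$. By Kneser's theorem, the stabilizer $H$ of $U+V$ is a nonzero proper subgroup of $\ZZ/q\ZZ$ with $|U+H|\le u+|H|-2$. Its preimage $K'$ in $G$ satisfies
\[
|B+K'|\le uN+|K'|-2N\le n+r+|K'|,
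\]
contrary to the choice of $K$.

Let $M$ and $\nu$ be the largest and the smallest of the numbers $n_i$, $i\in U$. For $j\in2U$ put $\mu_j=\max\{n_i: i\in U,\ j-i\in U\}$. Applying \eqref{cauchy} to $U_\tau=\{i:n_i\ge\tau\}$, we obtain
\[
\sum_{j\in2U}\mu_j=\sum_{\tau=1}^M|U+U_\tau|\ge n+M(u-1)\ge2n-\nu.
\]
The set $2B$ has at least $\mu_j$ elements in the coset $j$. Also $\sigma_j\ge\mu_j+\nu-1$ by \eqref{c1}, and $|2U\setminus U|\ge u-1$ by \eqref{cauchy}. Using \eqref{c2} for the classes in $U$, we conclude that
\[
3n+b\ge k+(2n-\nu)+(u-1)(\nu-1)=3n+(u-2)(\nu-1).
\]
Thus $\nu\le b+1$.

For $t\in K$, the coset $i$ contributes at most $\min\{n_i,N-n_i\}$ to $\rho(t)$. Use the first bound for one coset with $n_i=\nu$, and the second for the other cosets in $U$. This gives
\[
\rho(t)\le\nu+(uN-n)-(N-\nu)\le2\nu+r.
\]
Hence $2\rho(t)+e\le4b+4+2r+e\le6b+2$ for all $t\in K$, contradicting \eqref{noperiod}.
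\end{proof}

\section{A small atom}

Let $S\subseteq G$ be nonempty and let $p\ge1$. Call $X\subseteq G$ \emph{$p$-admissible for $S$} if $|X|\ge p$ and $|X+S|\le\ell-p$. Put $\partial X=|X+S|-|X|$. A \emph{$p$-atom of $S$} is a $p$-admissible set that minimizes $\partial X$ and, subject to this, minimizes $|X|$. The next lemma is standard in Hamidoune's method \cite{H}; we include the proof.

\begin{lemma}\label{atom}
If $X$ is a $p$-atom of $S$, then $\ell-|X+S|\ge|X|$. Moreover, $|X\cap(X+t)|\le p-1$ whenever $X+t\ne X$.
\end{lemma}

\begin{proof}
Let $X^*=-(G\setminus(X+S))$. Then $X^*+S$ is disjoint from $-X$. So $X^*$ is admissible and $\partial X^*\le\ell-|X|-|X^*|=\partial X$. Hence $|X^*|\ge|X|$, which is the first assertion.

Suppose that $I=X\cap(X+t)$ satisfies $p\le|I|<|X|$, and let $W=X\cup(X+t)$. Then $I$ is admissible and smaller than $X$, so $\partial I>\partial X$. Inclusion--exclusion gives $\partial I+\partial W\le2\partial X$, so $\partial W<\partial X$. But
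\[
|W+S|<2|X|-|I|+\partial X=|X+S|+|X|-|I|\le\ell-p.
\]
Thus $W$ is admissible, a contradiction.
\end{proof}

By \eqref{basic}, $B$ is $s$-admissible for $B$, with $\partial B=n+r$. Fix an $s$-atom $Z$ of $B$, and put
\[
z=|Z|\ge s,\qquad \Delta=z+r=z+s-3.
\]
Then $B+Z\ne G$ and
\begin{equation}\label{BZ}
|B+Z|\le n+\Delta.
\end{equation}
Since $B+Z$ contains $(B+z_1)\cup(B+z_2)$ for all $z_1,z_2\in Z$, it follows that
\begin{equation}\label{rhoZ}
\rho(t)\le\Delta\qquad(t\in Z-Z).
\end{equation}

Let $K$ be the stabilizer of $B+Z$. It is proper, and $|B+K|\le n+r+|K|$ by Kneser's theorem and \eqref{BZ}. So $K=\{0\}$ by Lemma~\ref{cosets}. Hence $Z$ has trivial stabilizer too, and Lemma~\ref{atom} gives
\begin{equation}\label{sidon}
|Z\cap(Z+t)|\le s-1\qquad(t\ne0).
\end{equation}

\begin{lemma}\label{gen}
The set $Z-Z$ generates $G$.
\end{lemma}

\begin{proof}
Suppose that it generates a proper subgroup $H$, which is nonzero since $z\ge2$. We claim that every nonempty subset $Y$ of an $H$-coset satisfies
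\begin{equation}\label{cdH}
|Y+Z|\ge\min\{|H|,\ |Y|+z-1\}.
\end{equation}
Otherwise, by Kneser's theorem, the stabilizer $K$ of $Y+Z$ is a proper subgroup of $H$, of order $N\ge2$, with $|Z+K|\le z+N-2$. The set $Z$ meets $v\ge2$ cosets of $K$, and
\[
\frac zv\ge N-\frac{N-2}{v}\ge\frac N2+1.
\]
So $Z$ contains more than half of some $K$-coset, and therefore $K\subseteq Z-Z$. By \eqref{sidon} and Cauchy--Schwarz,
\[
z+(N-1)(s-1)\ge\sum_{t\in K}|Z\cap(Z+t)|\ge\frac{z^2}{v}\ge z+\frac{zN}2.
\]
Hence $z<2s$. Now \eqref{rhoZ} gives $2\rho(t)+e\le6s-8+e\le6b+4$ for all $t\in K$, contradicting \eqref{noperiod}. This proves \eqref{cdH}.

Apply \eqref{cdH} to the parts of $B$ in the $H$-cosets. Since $2(z-1)>\Delta$, the bound \eqref{BZ} shows that $B+Z$ fills all the $H$-cosets it meets, with at most one exception. In the exceptional coset it has at least $z$ elements. Therefore
\[
|B+H|=|B+Z+H|\le|B+Z|+|H|-z\le n+r+|H|,
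\]
contradicting Lemma~\ref{cosets}.
\end{proof}

To bound $z$ we take an atom of the atom, a device from the work of Hamidoune, Serra and Z\'emor (see \cite{SZ}).

\begin{lemma}\label{small}
We have $z\le3s-1$. There is also a set $X\subseteq G$ with
\[
s+1\le|X|\le\Delta+s\qquad\text{and}\qquad|X+Z|\le|X|+\Delta.
\]
\end{lemma}

\begin{proof}
The number $\ell-|B+Z|$ is at least $z$ by Lemma~\ref{atom}, and at least $n+s-z$ by \eqref{basic} and \eqref{BZ}. So it is at least $(n+s)/2\ge s+1$. Thus $B$ is $(s+1)$-admissible for $Z$. Let $X$ be an $(s+1)$-atom of $Z$, and put $x=|X|$. By \eqref{BZ}, $|X+Z|\le x+\Delta$.

Since $X\ne G$, Lemma~\ref{gen} gives $t\in Z-Z$ with $X+t\ne X$. Two translates of $X$ and Lemma~\ref{atom} give $2x-s\le x+\Delta$, that is, $x\le\Delta+s$. Similarly, two translates of $Z$ and \eqref{sidon} give $2z-s+1\le x+\Delta$, that is, $x\ge z-2s+4$.

Suppose that $z\ge3s$. Then $z/x\le3$. By Cauchy--Schwarz and \eqref{sidon},
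\[
x^2z^2\le|X+Z|\sum_{x_1,x_2\in X}|(Z+x_1)\cap(Z+x_2)|\le(x+\Delta)\bigl(xz+x^2(s-1)\bigr).
\]
Dividing by $x^2$, we obtain
\[
z^2\le z+3\Delta+(2\Delta+s)(s-1)=2z(s+1)+3s^2-6s-3.
\]
But $z\ge3s$ and $s\ge2$ give $z(z-2s-2)\ge3s(s-2)$, a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{rect}

\paragraph{Step 1: $Z$ lies in a short arc.}
Choose $m$ according to the following table.
\[
\begin{array}{c|c|c}
\text{range of }z & m & \text{upper bound for }2\Delta+e+5\\ \hline
z=s & 6 & 4s-1+e\\
s<z<2s & 4 & 6s-3+e\\
2s\le z<3s & 3 & 8s-3+e
\end{array}
\]
In each row, $m(2\Delta+e+5)+2\le24(s+e)\le k$. So \eqref{rhoZ} and Lemma~\ref{carry} give $\|t\|<\ell/m$ for all $t\in Z-Z$. Since $2\Delta=2z+2s-6$, each row also satisfies
\begin{equation}\label{mz}
2\Delta\le m(z-2)\qquad\text{provided that }z\ge3.
\end{equation}

Translate $Z$ so that it contains $0$, and lift its elements to integers of absolute value less than $\ell/3$. A difference $d$ of two lifts satisfies $|d|<2\ell/3$ and $\|d\|<\ell/3$, so $|d|=\|d\|$. Hence the lifted set has diameter less than $\ell/m$.

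Let $g$ be the greatest common divisor of the lifts. By Lemma~\ref{gen}, $g$ is a unit modulo $\ell$. Multiply $B$, $Z$ and the set $X$ of Lemma~\ref{small} by $g^{-1}$, translate $Z$ again, and keep the same names. No cardinality of a set or sumset changes. Now $Z$ is the image of a set of integers $Z_0$ with
\[
\{0,w\}\subseteq Z_0\subseteq[0,w],\qquad \gcd Z_0=1,\qquad w<\ell/m.
\]

\paragraph{Step 2: sets without a gap.}
Say that $Y\subseteq G$ \emph{has a gap} if it misses some $w$ consecutive residues. In that case $Y$ lifts to a set of integers $Y_0$ of diameter at most $\ell-w-1$, and $|Y_0+Z_0|=|Y+Z|$.

Suppose instead that $Y$ has no gap. Let $\widetilde Y\subseteq\ZZ$ be its full preimage. Put $W_j=\widetilde Y\cap[j,j+w-1]$ and $p_j=|W_j|\ge1$. Since $\diam W_j<w$, Theorem~\ref{ls} gives
\[
\bigl|(\widetilde Y+Z_0)\cap[j,j+2w-1]\bigr|\ge|Z_0+W_j|\ge2p_j+\min\{w-p_j,\ z-2\}.
\]
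Sum over $0\le j<\ell$. The left side sums to $2w|Y+Z|$, and $\sum_jp_j=w|Y|$. Hence
\begin{equation}\label{window}
2w\bigl(|Y+Z|-|Y|\bigr)\ge\sum_{j=0}^{\ell-1}\min\{w-p_j,\ z-2\}.
\end{equation}

\paragraph{Step 3: if $z\ge3$, then $w\le2\Delta$.}
Suppose first that $X$ has a gap. Then $|X_0+Z_0|\le|X|+z+s-3$. Theorem~\ref{3k4} applies, because both sets have at least $s$ elements, and if they are translates of each other then both have at least $s+1$. Since $\gcd Z_0=1$, it gives $w\le\Delta$.

Suppose now that $X$ has no gap. By \eqref{mz}, $2w\Delta<\ell(z-2)$. So in \eqref{window} with $Y=X$, some $j$ has $w-p_j\le z-3$. Therefore
\[
w\le|X|+z-3\le\Delta+s+z-3=2\Delta.
\]

\paragraph{Step 4: $B$ has a gap.}
If $z=2$, then $w=1$, and $B$ has a gap because $B\ne G$. Let $z\ge3$, and suppose that $B$ has no gap. Take $Y=B$ in \eqref{window}. Both $w-p_j$ and $z-2$ lie between $0$ and $w$, so their minimum is at least $(z-2)(w-p_j)/w$. Using Step 3 and $\ell-n\ge k\ge24s$, we obtain
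\[
4\Delta^2\ge2w\Delta\ge(z-2)(\ell-n)\ge24s(z-2).
\]
On the other hand, $\Delta=(z-2)+(s-1)$. Since $\max\{3,s\}\le z\le3s-1$, the ratio $(z-2)/(s-1)$ lies between $1/3$ and $3$. Hence
\[
4\Delta^2\le\frac{64}3(s-1)(z-2)<24s(z-2),
\]
a contradiction.

\paragraph{Step 5: conclusion.}
By Step 4, $B$ lifts to a set $B_0\subset\ZZ$ with
\[
|B_0+Z_0|\le n+z+r\le n+2z-3.
\]
Since $z<n$ and $\gcd Z_0=1$, Theorem~\ref{3k4} gives $\diam B_0\le n+r<\ell/2$.

For $a\in A$, let $f(a)$ be the element of $B_0$ congruent to $g^{-1}a$ modulo $\ell$. If $a_1+a_2=a_3+a_4$, then $f(a_1)+f(a_2)-f(a_3)-f(a_4)$ is a multiple of $\ell$ of absolute value less than $\ell$, so it is zero. Thus $f$ is a Freiman homomorphism. It is not constant and $f(0)=f(\ell)$, so it is not affine. This contradicts our assumption on $A$ and proves Proposition~\ref{prop}.\qed

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{real}}\label{final}

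\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\min A=0$ and $\gcd A=1$. Put $\ell=\max A$. If $\ell\le2k-2+2b$, the first alternative holds. Assume therefore that $\ell\ge2k-1+2b$, and take $f$ from Proposition~\ref{prop}.

The graph of $f$ is a subset of $\ZZ^2$ that does not lie on a line and is Freiman isomorphic to $A$. By Theorem~\ref{plane}(ii), there is a Freiman isomorphism $\psi:F\to A$, where
\[
F\subseteq([1,k_1]\times\{0\})\cup([1,k_2]\times\{1\}),\qquad k_1+k_2\le k+b.
\]
The set $F$ meets both rows, since otherwise $|2A|\le2(k+b)-1<3k-3+b$. In particular, $F$ does not lie on a line. By Theorem~\ref{plane}(i), the graph of $\psi$ lies in a plane, so $\psi$ is the restriction of an affine function.

Let $h$ be the greatest common divisor of the differences within the rows of $F$. Cover each row by a shortest progression of difference $h$. The linear part of $\psi$ maps $(h,0)$ to a nonzero integer, so we obtain
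\[
A\subseteq I\cup J,\qquad I=\{x+ig:0\le i\le p\},\qquad J=\{y+jg:0\le j\le p'\},
\]
with integers $x,y$ and $g\ge1$, and with $p+p'+2\le k+b$. Since $\gcd(A-A)=1$, we have $\gcd(g,y-x)=1$.

It remains to show that $2I$, $I+J$ and $2J$ are pairwise disjoint. If $2I$ meets $I+J$, then $g$ divides $y-x$. So $g=1$ and $-p'\le y-x\le2p$, which gives $\ell\le2p+p'$. The case where $2J$ meets $I+J$ is symmetric. If $2I$ meets $2J$, then $g$ divides $2(y-x)$, so $g\le2$. The convex hulls of $I$ and $J$ then meet, so $\ell\le g(p+p')$. In every case $\ell\le2(p+p')\le2k-4+2b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{real}]
Let $A_N=\{\lfloor Nx\rfloor:x\in E\}$, $k_N=|A_N|$ and $b_N=|2A_N|-3k_N+3$. The measures of shrinking neighbourhoods of a compact set tend to its measure. Hence $k_N/N\to\lambda$ and $\limsup b_N/N\le\delta\lambda$.

For large $N$, we may therefore apply Theorem~\ref{main} if $b_N\ge0$, and Theorem~\ref{3k4} if $b_N<0$. We find that $A_N$ lies in a progression of length at most $(2(1+\delta)\lambda+o(1))N$, or in a bi-arithmetic progression of length at most $((1+\delta)\lambda+o(1))N$.

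Since $E$ has a density point, $A_N$ contains three consecutive integers $j,j+1,j+2$ for large $N$. In a bi-arithmetic progression, the relation $j+(j+2)=2(j+1)$ forces these into the same part. So the common difference is $1$ in either case. Divide by $N$, and pass to a subsequence along which the same alternative holds and the endpoints converge.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CR} P. Candela and A. de Roton, \emph{On sets with small sumset in the circle}, arXiv:1709.04501.

\bibitem{CSS} P. Candela, O. Serra and C. Spiegel, \emph{A step beyond Freiman's theorem for set addition modulo a prime}, arXiv:1805.12374.

\bibitem{EGM} S. Eberhard, B. Green and F. Manners, \emph{Sets of integers with no large sum-free subset}, Ann. of Math. 180 (2014), 621--652.

\bibitem{F} G. A. Freiman, \emph{Foundations of a Structural Theory of Set Addition}, Transl. Math. Monographs 37, Amer. Math. Soc., 1973.

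\bibitem{FS} G. A. Freiman and O. Serra, \emph{On doubling and volume: chains}, Acta Arith. 186 (2018), 37--59.

\bibitem{FSS} G. A. Freiman, O. Serra and C. Spiegel, \emph{Additive volume of sets contained in few arithmetic progressions}, arXiv:1808.08455.

\bibitem{G1} D. J. Grynkiewicz, \emph{Structural Additive Theory}, Springer, 2013.

\bibitem{G2} D. J. Grynkiewicz, \emph{The $3k-4$ theorem modulo a prime: high density for $A+B$}, arXiv:2402.15028.

\bibitem{H} Y. O. Hamidoune, \emph{An isoperimetric method in additive theory}, J. Algebra 179 (1996), 622--630.

\bibitem{Jin} R. Jin, \emph{Characterizing the structure of $A$ when the ratio $|2A|/|A|$ is bounded by $3+\epsilon$}, arXiv:math/0504186. See also \emph{Freiman's inverse problem with small doubling property}, Adv. Math. 216 (2007), 711--752.

\bibitem{JM} Y. Jing and A. Mudgal, \emph{A structure theorem for sets with doubling $4+\delta$}, arXiv:2604.25893.

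\bibitem{Lev} V. F. Lev, \emph{Small doubling in cyclic groups}, arXiv:2010.03410.

\bibitem{LS} V. F. Lev and P. Y. Smeliansky, \emph{On addition of two distinct sets of integers}, Acta Arith. 70 (1995), 85--91.

\bibitem{SZ} O. Serra and G. Z\'emor, \emph{Large sets with small doubling modulo $p$ are well covered by an arithmetic progression}, arXiv:0804.0935.

\end{thebibliography}

\end{document}
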